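# Matrix product operators of nearly minimal rank for the quantum Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of simulating a quantum circuit with tensor trains is governed by the rank of the matrix product operator (MPO) that represents it. For the $n$-qubit quantum Fourier transform, the smallest rank that achieves operator-norm error $\varepsilon$ has been known only up to a constant factor. We determine it up to an additive error of two, for all large $n$ and $2^{-n/100}\le\varepsilon\le1/2$. The upper bound comes from closed-form cores based on weighted Chebyshev interpolation. The lower bound holds for every MPO and shows that errors at different bonds must add up linearly. We also determine the smallest rank in the Frobenius norm up to an additive error of one. At fixed accuracy, the operator norm requires asymptotically twice the rank of the Frobenius norm.

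**Keywords:** quantum Fourier transform, matrix product operators, tensor trains, rank lower bounds

**MSC:** 15A69, 41A20, 65T50, 81P68

## 1 Introduction

Since Shor's factoring algorithm of 1994 [1], the quantum Fourier transform (QFT) has been a basic component of quantum circuits and a standard test for their classical simulation. Tensor-based simulators store the register as a *matrix product state* (MPS) and the circuit as one or several *matrix product operators* (MPOs). Their efficiency depends on the ranks of these decompositions.

Gelß, Klus, Knebel, Shakibaei, and Pokutta [2] proposed writing entire circuits as closed-form MPOs and did so for adders and an instance of Simon's algorithm. For the QFT they obtained a product of $n$ MPOs of rank at most two, see also [3], but no single low-rank MPO. Woolfe, Hill, and Hollenberg [4] observed numerically that the QFT without bit reversal is highly compressible. Chen, Stoudenmire, and White [5] explained this by bounding its Schmidt coefficients. Chen and Lindsey [6] then derived explicit cores from polynomial interpolation, with an entrywise error bound that grows exponentially in $n$.

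The strongest results known to us are due to Dong and Fan [7, Theorem 1.7 and Proposition 9.2]. With $L=\log(n/\varepsilon)$, they show that the minimal rank at error $\varepsilon$ is $\Theta(L/\log L)$, even for tree networks of bounded degree. For MPOs in the relative Frobenius norm they also find the leading constant. For the operator norm, which guarantees accuracy on every input state, their theorem leaves the constant unspecified.

This work reduces the multiplicative gap to an additive one. Its contributions are the following:

- We give a closed-form MPO of rank $r\ge16$ for the entire QFT. Its operator-norm error is at most $(1+\eta_r)^{n-1}-1$, where $\eta_r=240\sqrt r\,(\pi/8)^r/r!$ (Theorem 1).
- We prove that the operator-norm error of any MPO grows linearly in $n$ until it is of order one (Theorem 2). Arguments through the Frobenius norm can only give $\sqrt n$.
- We conclude that our construction exceeds the minimal rank by at most two, and we locate the minimal Frobenius rank to within one (Theorem 3).

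Section 2 fixes the notation. Section 3 presents the construction and the bounds, and Section 4 lists open questions. The proofs are given in Appendix A.

## 2 Preliminaries

We write $\|\cdot\|$ for the operator norm. For an operator $A$ on $n$ qubits, $\|A\|_F=2^{-n/2}(\operatorname{tr}A^*A)^{1/2}$ is the normalized Frobenius norm. The letters $c,C$ denote positive absolute constants that may change from line to line. Throughout,

$$\omega=\frac\pi2,\qquad \tau_r=\frac{(\pi/8)^r}{r!},\qquad \eta_r=240\sqrt r\,\tau_r .$$

### 2.1 Matrix product operators

An MPO of rank at most $r$ is an operator

$$M=\sum_{\beta_1,\dots,\beta_{n-1}=1}^r M^{(1)}_{\beta_1}\otimes M^{(2)}_{\beta_1,\beta_2}\otimes\dots\otimes M^{(n)}_{\beta_{n-1}}$$

whose factors are arbitrary complex $2\times2$ matrices. Across each bond, $M$ is a sum of at most $r$ tensor products.

### 2.2 Quantum Fourier transform

As in [2], we omit the final reversal of the qubits. The QFT then has the entries

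$$\langle y|Q_n|x\rangle=2^{-n/2}\exp\Big(2\pi\mathrm i\sum_{j=1}^n y_j\cdot 0.x_j\dots x_n\Big),\tag{1}$$

where $0.x_j\dots x_n$ is a binary fraction. In particular, $Q_1$ is the Hadamard gate $H$. Let $\chi(n,\varepsilon)$ be the smallest rank of an MPO $M$ with $\|Q_n-M\|\le\varepsilon$, and define $\chi_F(n,\varepsilon)$ analogously with $\|\cdot\|_F$.

The two sides of bond $j$ interact only through the kernel $K(u,v)=e^{2\pi\mathrm iuv}$, where $u=0.y_j\dots y_1$ and $v=0.x_{j+1}\dots x_n$, see [5]. Write its singular value expansion on $\Omega=[0,1)^2$ as

$$K(u,v)=\sum_{k\ge0}\sigma_k\varphi_k(u)\psi_k(v),\qquad \sigma_0\ge\sigma_1\ge\dots>0,\qquad\sum_k\sigma_k^2=1 .$$

The $\sigma_k^2$ are the prolate spheroidal eigenvalues for bandwidth $\pi/2$. Widom's theorem [8], see also [9], states that $\sigma_k^2\sim(e\pi/(8k+4))^{2k+1}$. By Stirling's formula,

$$\sigma_k/\tau_k\to\pi/2,\qquad\text{and hence}\qquad\sigma_k\ge c\,\tau_k\quad\text{for all }k\ge0.\tag{2}$$

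## 3 Representation of the quantum Fourier transform as an MPO

### 3.1 Explicit cores

Let $s_\beta=\cos\frac{(2\beta-1)\pi}{2r}$, $\beta=1,\dots,r$, be the zeros of the Chebyshev polynomial $T_r$, and let $\ell_\beta$ be their Lagrange polynomials. Define a weight and weighted cardinal functions by

$$w(s)=\sum_{j=0}^r\binom rj\frac{(2r-2j)!}{(2r)!}(\omega s)^{2j},\qquad L_\beta(s)=\frac{w(s_\beta)}{w(s)}\,\ell_\beta(s).$$

The cores are built from the matrices

$$A(s)=\operatorname{diag}(1,\mathrm i)\,H\operatorname{diag}\big(e^{-\mathrm i\omega(s+1)/2},e^{\mathrm i\omega(s+1)/2}\big),$$

$$G_\beta(s)=\operatorname{diag}\Big(L_\beta\big(\tfrac{s-1}2\big),L_\beta\big(\tfrac{s+1}2\big)\Big)A(s),\qquad E_1(s)=H\operatorname{diag}\big(e^{-\mathrm i\omega(s+1)},1\big).$$

For $n\ge2$, set

$$M_{n,r}=\sum_{\beta_1,\dots,\beta_{n-1}=1}^rG_{\beta_1}(-1)\otimes G_{\beta_2}(s_{\beta_1})\otimes\dots\otimes G_{\beta_{n-1}}(s_{\beta_{n-2}})\otimes E_1(s_{\beta_{n-1}}).\tag{3}$$

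All interior cores coincide, and no core depends on $n$.

**Theorem 1.** *For all $n\ge2$ and $r\ge16$,*
$$\|Q_n-M_{n,r}\|\le(1+\eta_r)^{n-1}-1 .$$

The proof is in Appendix A.1. Taking adjoints gives the same bound for the inverse QFT.

**Example 1.** Since $\eta_{16}<1.5\cdot10^{-17}$, rank $16$ represents the QFT on $128$ qubits with error below $2\cdot10^{-15}$ on every input state, in exact arithmetic. Applying (3) to an MPS of rank $R$ takes $O(nr^2R^2)$ operations.

**Remark 1.** The recursive interpolation behind (3) is due to Chen and Lindsey [6]. Up to centering and the choice of nodes, their scheme is the case $w=1$. A polynomial of degree less than $r$ cannot approximate $e^{\mathrm i\omega s}$ on $[-1,1]$ better than the Bessel value $J_r(\omega)\sim2^r\tau_r$. The weight replaces this factor $2^r$ by $O(\sqrt r)$.

### 3.2 Lower bounds

**Theorem 2.** *Let $r$ exceed a suitable absolute constant, let $n\ge50\log_2(1/\tau_r)$, and let $M$ be any MPO of rank at most $r$.*

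*(a) If $\|Q_n-M\|\le\frac12$, then $\displaystyle\|Q_n-M\|\ge c\,\frac{n\,\tau_r}{r\log^3r}$.*

*(b) If $\|Q_n-M\|_F\le\frac12$, then $\displaystyle\|Q_n-M\|_F\ge c\,\sqrt{\frac n{r\log r}}\;\tau_r$.*

Part (b) accumulates losses of overlap at well-separated bonds, an idea already used by Dong and Fan [7]. Part (a) needs a different argument, because an MPO might record its accumulated error in the bond index and correct it further along the chain. We show that a bond of dimension $r$ cannot both reproduce $K$ accurately and transmit such a record with little loss. The details are in Appendix A.2.

### 3.3 Minimal ranks

Raising $r$ by one divides $\tau_r$ by a factor of order $r$. The bounds in Theorems 1 and 2(a) differ by a factor $O(r^{3/2}\log^3r)$, which is less than two such steps. This leads to the main result, proved in Appendix A.3.

**Theorem 3.** *There is an $n_0$ such that the following holds for $n\ge n_0$ and $2^{-n/100}\le\varepsilon\le\frac12$. With*
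$$r_*=\min\{r\ge16:\ 2n\eta_r\le\varepsilon\},\qquad r_F=\min\{r:\ 2\sqrt n\,\tau_r\le\varepsilon\},$$
*we have $\|Q_n-M_{n,r_*}\|\le\varepsilon$ and*
$$r_*-2\le\chi(n,\varepsilon)\le r_*,\qquad r_F-1\le\chi_F(n,\varepsilon)\le r_F .$$

**Remark 2.** Since $\log(1/\tau_r)=r\log\frac{8r}{e\pi}+O(\log r)$, Theorem 3 gives

$$\chi(n,\varepsilon)=\frac{L}{W_0\big(8L/(e\pi)\big)}+O(1),\qquad L=\log\frac n\varepsilon,$$

where $W_0$ is the Lambert function. The same formula holds for $\chi_F$ with $L=\log(\sqrt n/\varepsilon)$, which refines the leading term found in [7]. In particular, $\chi/\chi_F\to2$ as $n\to\infty$ with $\varepsilon$ fixed.

## 4 Conclusion and outlook

The entire QFT has a closed-form MPO approximation whose rank is within two of the minimum. Its operator-norm error is linear in the number of qubits, and no other choice of cores avoids this growth.

Theorem 1 is fully explicit, whereas the constants in Theorem 2 and the threshold $n_0$ have not been computed. Our lower bounds concern the usual qubit order and the stated range of $\varepsilon$. The constant-factor bounds of [7] cover more layouts and a wider range. It remains open whether another layout lowers the leading constant, and whether the optimal error is of exact order $n\tau_r$.

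## A Appendix

### A.1 Error of the explicit MPO

In this part, $r\ge16$ and $\eta=\eta_r$.

#### A.1.1 Exact recursion

Put $t_x=2\cdot0.x_1\dots x_k-1$ and $E_k(s)=Q_k\operatorname{diag}_x\big(e^{\mathrm i\omega(s+1)t_x}\big)$, so that $E_n(-1)=Q_n$. For a matrix-valued function $g$, define

$$(\mathcal Tg)(s)=\sum_{y=0}^1|y\rangle\langle y|A(s)\otimes g\Big(\frac{s+2y-1}2\Big).$$

Then $E_k=\mathcal TE_{k-1}$. To verify this, let $u=\frac{s+1}2$, $u'=\frac{u+y_1}2$, $v'=0.x_2\dots x_k$, and $v=\frac{x_1+v'}2$. By (1), the phase of an entry of $E_k(s)$, divided by $2\pi$, is that of $Q_{k-1}$ plus

$$y_1v+u\big(v-\tfrac12\big)=u'\big(v'-\tfrac12\big)+\Big[\tfrac{x_1y_1}2+\tfrac{y_1}4+\tfrac u2\big(x_1-\tfrac12\big)\Big].$$

The bracket is the corresponding phase of $\langle y_1|A(s)|x_1\rangle$.

Iterating $j$ times gives

$$(\mathcal T^jg)(s)=B(s)\big(U_jD_j(s)\otimes I\big),\qquad B(s)=\sum_{y\in\{0,1\}^j}|y\rangle\langle y|\otimes g(\xi_y+2^{-j}s).\tag{4}$$

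Here $D_j(s)=\operatorname{diag}_x(e^{\mathrm i\omega s\theta_x})$. The numbers $\theta_x=\sum_l(2x_l-1)2^{-l}$ and $\xi_y=\sum_l(2y_l-1)2^{l-j-1}$ have modulus at most $1-2^{-j}$. The matrix $U_j=(\mathcal T^j1)(0)$ is unitary, because $\mathcal T$ preserves unitarity on the real line. In particular, $\mathcal T^j$ does not increase $\max_{[-1,1]}\|g\|$.

#### A.1.2 Weighted interpolation

Write $w(s)=\sum_jw_j(\omega s)^{2j}$. The ratio $w_j/w_{j+1}=2(j+1)(2r-2j-1)$ is at least $4r-2$ for $j\le r-2$. The ratios for $j=2$ and $j=r-1$ have product $12r(2r-5)\ge(4r-2)^2$. Hence $0<w_j\le62^{-j}$ for all $j$, and geometric series give

$$w\ge1\ \text{ on }\mathbb R,\qquad|w(s)|\ge0.8\ \text{ for }|s|\le2,\qquad|w(s)|\le1.6\ \text{ for }|s|\le3.\tag{5}$$

Let $\mathcal Pg=\sum_\beta L_\beta\,g(s_\beta)$. For $g$ holomorphic near the disc $|s|\le3$, define the seminorm

$$|g|_*=\max_{|s|\le2}\left\|\frac{w(s)\,(g-\mathcal Pg)(s)}{T_r(s)}\right\|.$$

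The function $w\mathcal Pg$ is the polynomial interpolant of $wg$. By Hermite's formula [10, Theorem 11.1], the quotient therefore equals

$$\frac1{2\pi\mathrm i}\oint_{|\zeta|=\rho}\frac{w(\zeta)g(\zeta)-q(\zeta)}{T_r(\zeta)(\zeta-s)}\,d\zeta ,$$

where $q$ is any polynomial of degree less than $r$, and $\rho\ge3$ is any radius such that $g$ is holomorphic near $|s|\le\rho$. Since $T_r(\zeta)=2^{r-1}\zeta^r\prod_{s_\beta>0}(1-s_\beta^2/\zeta^2)$ and $\sum_{s_\beta>0}s_\beta^2=r/4$, we obtain

$$|g|_*\le\frac3{T_r(\rho)}\max_{|\zeta|=\rho}\|wg-q\|,\qquad T_r(\rho)\ge2^{r-1}\rho^r\Big(1-\frac r{4\rho^2}\Big).\tag{6}$$

**Lemma 1.** *For $t\in[-1,1]$, the function $g(s)=e^{\mathrm i\omega st}$ satisfies $|g|_*\le\eta/2$.*

*Proof.* Let $p(t)=(t^2-1)^r/(2r)!$ and $z=\mathrm i\omega s$. Then $w(s)=\sum_{k=0}^{2r}p^{(2r-k)}(0)z^k$. The derivative of $e^{-zt}\sum_kp^{(2r-k)}(t)z^k$ with respect to $t$ is $-z^{2r+1}p(t)e^{-zt}$. Integration gives an identity of the type used in Lanczos' tau method [11],

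$$w(s)e^{zt}=\sum_{k=0}^{2r}p^{(2r-k)}(t)z^k+z^{2r+1}\int_0^tp(x)e^{z(t-x)}dx.\tag{7}$$

On the circle $|\zeta|=\sqrt{1-t^2}$, the number $(t+\zeta)^2-1=2\zeta(t+\mathrm i\operatorname{Im}\zeta)$ has modulus at most $2|\zeta|$. Cauchy's estimate, with continuity at $t=\pm1$, yields $|p^{(k)}(t)|\le2^rk!/(2r)!$ for $k\le r$.

Apply (6) with $\rho=\frac34\sqrt r$, and let $q$ consist of the terms $k<r$ in (7). On the contour, $\kappa:=e|z|/r\le0.81$ and $|z|\le0.3r$. Using $(r-l)!/r!\le(r!)^{-l/r}\le(e/r)^l$, we find

$$|wg-q|\le\frac{(2|z|)^rr!}{(2r)!}\Big[\sum_{l=0}^r\kappa^l+\Big(\frac\kappa2\Big)^re^{|z|}\Big]\le5.3\,\frac{(2\omega\rho)^rr!}{(2r)!}.$$

Moreover, $T_r(\rho)\ge\frac5{18}(2\rho)^r$ and $\binom{2r}r\ge4^r/(2\sqrt r)$. Hence $|g|_*\le3\cdot\frac{18}5\cdot5.3\cdot2\sqrt r\,\tau_r<120\sqrt r\,\tau_r$. ∎

Interpolation acts entrywise. For a constant matrix $B$ and a diagonal matrix $D(s)$ of such exponentials, we therefore have

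$$|BD|_*\le\|B\|\,\eta/2.\tag{8}$$

#### A.1.3 Propagation of errors

The next lemma splits an error into a constant part and a part that contracts. A splitting of this kind also occurs in the Taylor construction of [7].

**Lemma 2.** *Let $g$ be holomorphic near $|s|\le3$ and let $h=g-\mathcal Pg$. Then $|\mathcal T^jh|_*\le(2^{-j-1}+\eta/2)\,|g|_*$ for all $j\ge1$.*

*Proof.* We may assume $|g|_*=1$. By (5), $h$ is holomorphic near $|s|\le2$, so $\mathcal T^jh$ is holomorphic near $|s|\le3$. Also, $\|h\|\le1$ on $[-1,1]$ and $\|h(s)\|\le1.25\,|T_r(s)|$ for $|s|\le2$.

We use $T_r(3)\ge\frac12\,5.82^r$ and the standard bound $|T_r(s)|\le(a+\sqrt{a^2-1})^r$, where $a(s)=\frac12(|s-1|+|s+1|)$. Let $|\zeta|=3$, so that $a(\zeta)\le\sqrt{10}$.

For $j=1$, the arguments of $h$ in (4) are $(\zeta\pm1)/2$. By convexity they satisfy $a\le(1+\sqrt{10})/2$, so $|T_r|\le3.91^r$ there. Since $\|D_1(\zeta)\|\le e^{3\omega/2}<10.6$, estimates (5) and (6) with $\rho=3$ give

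$$|\mathcal Th|_*\le12\cdot10.6\cdot(3.91/5.82)^{16}<\tfrac14 .$$

For $j\ge2$, split $B(\zeta)=B(0)+(B(\zeta)-B(0))$ in (4). By (8), the first part contributes at most $\eta/2$. On the disc of radius $\frac34$ around $\xi_y$ we have $a\le\frac74$, and thus

$$\|h-h(\xi_y)\|\le1.25\cdot3.19^r+1\le1.25\cdot3.2^r.$$

Schwarz's lemma gives $\|B(\zeta)-B(0)\|\le2^{2-j}\cdot1.25\cdot3.2^r$. Since $\|D_j(\zeta)\|\le e^{3\omega}<112$, the second part contributes at most $12\cdot112\cdot2^{2-j}(3.2/5.82)^{16}<2^{-j-1}$. ∎

*Proof of Theorem 1.* Let $g_1=E_1$ and $g_{k+1}=\mathcal T\mathcal Pg_k$. These functions are holomorphic near $|s|\le3$. Since $g_{k+1}(s)=\sum_\beta G_\beta(s)\otimes g_k(s_\beta)$, we have $M_{n,r}=g_n(-1)$. With $h_k=g_k-\mathcal Pg_k$, telescoping gives

$$g_k=E_k-\sum_{j=1}^{k-1}\mathcal T^jh_{k-j}.\tag{9}$$

Put $\nu_k=|g_k|_*$. Then $\nu_1\le\eta/2$ by (8). For $k>1$, (8) and Lemma 2 imply

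$$\nu_k\le\frac\eta2\Big(1+\sum_{l<k}\nu_l\Big)+\frac12\max_{l<k}\nu_l .$$

By induction, $\nu_k\le\eta(1+\eta)^{k-1}$. Finally, $\|h_k\|\le\nu_k$ on $[-1,1]$. Evaluating (9) at $s=-1$ yields $\|Q_n-M_{n,r}\|\le\sum_{k<n}\nu_k\le(1+\eta)^{n-1}-1$. ∎

### A.2 Lower bounds for arbitrary MPOs

Write points of $\Omega^m$ as $z=(z_1,\dots,z_m)$ with $z_j=(u_j,v_j)$. Call $f:\Omega^m\to\mathbb C$ *admissible* if for each $j$ there are bounded Borel functions $A_\alpha,B_\alpha$ such that

$$K(u_j,v_j)f(z)=\sum_{\alpha=1}^rA_\alpha(z_{<j},u_j)\,B_\alpha(v_j,z_{>j})\qquad\text{for all }z.\tag{10}$$

Integrating a group of consecutive variables against a probability measure preserves admissibility in the remaining ones. We write $\|\cdot\|_2$ for Euclidean and $L^2$ norms.

#### A.2.1 Reduction to a chain of kernels

**Lemma 3.** *Let $b$ be a multiple of $8$ and $\Delta=2^{-b/8}$. Let $m\ge1$, $4(m+1)\Delta\le1$, and $n\ge(m+1)b$. For every MPO $M$ of rank at most $r$, there is an admissible $f$ on $\Omega^m$ with*

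$$\sup|f-1|\le\|Q_n-M\|+32m\Delta,\qquad\|f-1\|_2\le\sqrt2\,\|Q_n-M\|_F+32m\Delta .$$

*Proof.* We first remove surplus qubits. By (1), $Q_n=\sum_y|y\rangle\langle y|H\otimes Q_{n-1}Z_y$, where $Z_y$ is a tensor product of one-qubit phase gates. The two operators $(\langle y|\otimes I)M(H|y\rangle\otimes Z_y^{-1})$ are MPOs of rank at most $r$ that approximate $Q_{n-1}$. Neither has a larger operator-norm error than $M$, and at least one has no larger Frobenius error. We may thus assume $n=(m+1)b$.

Divide the register into segments $0,\dots,m$ of length $b$, and put $N=2^b$ and $P=\sqrt N=\Delta^{-4}$. In segment $j$, read the input as an integer $X_j$ with the first bit most significant. Read the output as an integer $Y_j$ with the first bit least significant. Then $\langle Y|Q_b|X\rangle=N^{-1/2}e^{2\pi\mathrm iXY/N}$, and (1) gives

$$Q_n=F_m\Phi_mF_{m-1}\cdots F_1\Phi_1F_0 .$$

Here $F_j$ applies $Q_b$ to segment $j$, and $\Phi_j$ is diagonal with entries $K\big(\sum_{l<j}Y_lN^{l-j},\,X_j/N\big)$.

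We test this circuit on the orthonormal basis of wave packets

$$\phi_{\alpha,\beta}=P^{-1/2}\sum_{l=0}^{P-1}e^{-2\pi\mathrm il\beta/P}|\alpha P+l\rangle,\qquad0\le\alpha,\beta<P .$$

Let $\phi(v,u)$ be the packet with $\alpha=\lfloor Pv\rfloor$ and $\beta=\lfloor P(\Delta+(1-2\Delta)u)\rfloor$. It is supported where $|X/N-v|\le1/P$.

If $d$ is the distance of $Y/N-\beta/P$ from $\mathbb Z$, a geometric sum gives $|\langle Y|Q_b\phi\rangle|^2\le1/(4NPd^2)$. The outputs with $d\ge\Delta$ therefore have total weight at most $\Delta^2/4$. Since $\beta/P\in[\Delta,1-\Delta)$ and $|\beta/P-u|\le2\Delta$, all other outputs satisfy $|Y/N-u|\le3\Delta$. Hence the root mean square of $Y/N-u$ is at most $4\Delta$.

Fix two additional labels $v_0,u_{m+1}$, and set

$$\Psi_z=\bigotimes_{j=0}^m\phi(v_j,u_{j+1}),\qquad\Psi'_z=F_m\cdots F_0\Psi_z .$$

Each entry of $\Phi_j$ differs from $K(z_j)$ by at most $2\pi\big(|X_j/N-v_j|+|Y_{j-1}/N-u_j|+1/N\big)$. Therefore

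$$\|(\Phi_j-K(z_j))F_{j-1}\cdots F_0\Psi_z\|_2\le2\pi(1/P+4\Delta+1/N)\le32\Delta .$$

Replacing the $\Phi_j$ one at a time shows that $\|Q_n\Psi_z-\prod_jK(z_j)\,\Psi'_z\|_2\le32m\Delta$. Define

$$f(z)=\langle\Psi'_z|M|\Psi_z\rangle\Big/\prod_{j=1}^mK(z_j).$$

Cutting $M$ between segments $j-1$ and $j$ gives (10). Moreover, $|f(z)-1|\le\|(Q_n-M)\Psi_z\|_2+32m\Delta$, which proves the first bound.

If all labels are uniformly random, then $\Psi_z$ equals each vector of an orthonormal basis with probability at most $2^{-n}(1-2\Delta)^{-m-1}\le2^{1-n}$. The mean of $\|(Q_n-M)\Psi_z\|_2^2$ is thus at most $2\|Q_n-M\|_F^2$. Some choice of $v_0,u_{m+1}$ therefore gives the second bound. ∎

#### A.2.2 Loss at a single bond

Let $X$ be a probability space and let $\mathcal A\subset L^2(X\times[0,1))$ be a subspace of dimension at most $r$. Consider functions $g\in L^2(X\times\Omega)$ with $Kg\in\mathcal A\otimes L^2[0,1)$, and let $\bar g\in L^2(X)$ denote their mean over $\Omega$.

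**Lemma 4.** *(a) Every such $g$ satisfies $\|\bar g\|_2^2\le(1-\sigma_r^2)\|g\|_2^2$.*

*(b) Let $g_1,g_2$ be two such unit vectors whose means are nonzero and orthogonal. If the losses $q_i=1-\|\bar g_i\|_2^2$ satisfy $q_1\le q_2$, then*
$$\frac1{q_2}\le C\Big(1+\frac{q_1}{(r\tau_r)^2}\Big).$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal A$. For a unit vector $g_i$ with nonzero mean, put $e_i=\bar g_i/\|\bar g_i\|_2$. Since $|K|=1$,

$$\|\bar g_i\|_2=\langle e_i\otimes K,\,Kg_i\rangle\le\|(\Pi\otimes I)(e_i\otimes K)\|_2 .$$

With $p_{i,k}=\|\Pi(e_i\otimes\varphi_k)\|_2^2\in[0,1]$, this implies

$$q_i\ge\sum_k\sigma_k^2(1-p_{i,k}).$$

Since $\sum_kp_{i,k}\le r$, the terms $k\le r$ contribute at least $\sigma_r^2$. This proves (a).

In (b), all vectors $e_i\otimes\varphi_k$ are orthonormal, so $\sum_{i,k}p_{i,k}\le r$. Let $k_1$ be an integer nearest to $\sum_kp_{1,k}$, and let $k_2=r-k_1$. Then $\sum_kp_{i,k}\le k_i+\frac12$, and hence $q_i\ge\sigma_{k_i}^2/2$. If $k_1k_2=0$, then $q_2\ge\sigma_0^2/2$. Otherwise, (2) gives

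$$\sqrt{q_1q_2}\ge c\,\tau_{k_1}\tau_{k_2}=c\binom r{k_1}\tau_r\ge c\,r\tau_r .$$

Both cases imply the claim. ∎

#### A.2.3 Accumulation along the chain

Let $\mathcal F_m$ be the set of admissible functions on $\Omega^m$ with $|f-1|\le\frac23$. For a probability measure $\mu$ on $\Omega^m$, write $f(\mu)=\int f\,d\mu$. Using the principal logarithm, define the *spread*

$$S(f)=\operatorname*{osc}_\mu\operatorname{Re}\log f(\mu)+\operatorname*{osc}_\mu\operatorname{Im}\log f(\mu),$$

where $\operatorname{osc}=\sup-\inf$. The Lipschitz bounds for $\exp$ and $\log$ give

$$|f(\mu)-f(\mu')|\le\tfrac53S(f),\qquad S(f)\le12\sup|f-1|.\tag{11}$$

Lemma 4(a), applied to the last variable, gives $\|f-\bar f\|_2\ge\sigma_r\|f\|_2\ge\sigma_r/3$. Together with (11), this shows

$$S(f)\ge\sigma_r/5\qquad\text{for all }f\in\mathcal F_m,\ m\ge1.\tag{12}$$

**Lemma 5.** *Let $f\in\mathcal F_m$, $S=S(f)$, and $m=m_1+k+m_2$ with positive integers $m_1,k,m_2$. Then there are $f_1\in\mathcal F_{m_1}$ and $f_2\in\mathcal F_{m_2}$ with*

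$$S(f_1)+S(f_2)\le S\,\big(1+Ce^{-c/\delta}\big),\qquad\delta=\frac1k+\Big(\frac S{kr\tau_r}\Big)^2 .$$

*Proof.* Let $F(\mu,\nu)$ be the integral of $f$ against $\mu$ in the first $m_1$ variables, Lebesgue measure in the middle $k$, and $\nu$ in the last $m_2$. We claim that for all probability measures $\mu_1,\mu_2,\nu_1,\nu_2$, the $2\times2$ matrix $F_{li}=F(\mu_l,\nu_i)$ satisfies

$$|\det(F_{li})|\le CSe^{-c/\delta}.\tag{13}$$

We may assume that the determinant is nonzero. Give $\{1,2\}$ the uniform measure. For $0\le j\le k$, define $g_i^j\in L^2(\{1,2\}\times\Omega^j)$ as follows. The function $g_i^j(l,\cdot)$ is obtained by integrating $f$ against $\mu_l$, against $\nu_i$, and over the last $k-j$ middle variables. Let $V_j=\operatorname{span}(g_1^j,g_2^j)$.

Averaging over the $j$th middle variable maps $g_i^j$ to $g_i^{j-1}$. This map $V_j\to V_{j-1}$ is bijective, since $\dim V_0=2$. Denote its singular values by $\sqrt{1-q_{1,j}}\ge\sqrt{1-q_{2,j}}$.

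Lemma 4(b) applies to its right singular vectors with $X=\{1,2\}\times\Omega^{j-1}$. Indeed, the functions $A_\alpha$ from (10), integrated against $\mu_l$ and regarded as functions of $l$ as well, span a space $\mathcal A$ that serves for both $\nu_1$ and $\nu_2$.

Since $|g_1^j|\ge\frac13$, the smaller loss satisfies $q_{1,j}\le9\|g_1^j-g_1^{j-1}\|_2^2$. These martingale differences are orthogonal, so (11) gives

$$\sum_jq_{1,j}\le9\|g_1^k-g_1^0\|_2^2\le25S^2 .$$

By the Cauchy–Schwarz inequality and Lemma 4(b),

$$\sum_jq_{2,j}\ge\frac{k^2}{\sum_j1/q_{2,j}}\ge\frac{c\,k^2}{k+S^2/(r\tau_r)^2}=\frac c\delta .$$

Now consider the square root of the Gram determinant of $g_1^j,g_2^j$. For $j=k$ it is at most $\|g_1^k\|_2\|g_2^k-g_1^k\|_2\le\frac{25}9S$. The $j$th averaging multiplies it by $\sqrt{(1-q_{1,j})(1-q_{2,j})}\le e^{-q_{2,j}/2}$. For $j=0$ it equals $\frac12|\det(F_{li})|$. This proves (13).

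The disc $|\zeta-1|\le\frac23$ is a compact subset of the sector $|\arg\zeta|<\pi/4$. Hence $F_{11}F_{22}$ and $F_{12}F_{21}$ have real part at least $c$, and their logarithms are the sums of the logarithms of their factors. For fixed $\mu_0,\nu_0$, (13) therefore gives

$$\big|\log F(\mu,\nu)-\log F(\mu,\nu_0)-\log F(\mu_0,\nu)+\log F(\mu_0,\nu_0)\big|\le CSe^{-c/\delta}$$

for all $\mu,\nu$. Take $f_1=F(\cdot,\nu_0)$ and $f_2=F(\mu_0,\cdot)$, where points are identified with point masses. Since $\mu$ and $\nu$ vary independently, taking oscillations of the real and imaginary parts proves the lemma. ∎

**Lemma 6.** *If $r$ is large and $1\le m\le\tau_r^{-2}$, then every $f\in\mathcal F_m$ satisfies $S(f)\ge c\,m\tau_r/\log^2r$.*

*Proof.* Let $J=\lceil2\log_2(1/\tau_r)\rceil=O(r\log r)$. Choose a positive integer $\lambda=O(\log r)$ such that $Ce^{-c\lambda/2}\le1/J$ for the constants of Lemma 5. Call $S(f)/m$ the *density* of $f$, and put $d_0=r\tau_r/(J\lambda)$.

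Suppose that $m\ge8\lambda$ and that $f$ has density $d\le d_0$. Apply Lemma 5 with $k=\lceil m/J\rceil+\lambda$ and $|m_1-m_2|\le1$. Then

$$\delta\le\frac2\lambda,\qquad\frac km\le\frac1J+\frac{2\lambda}m\le\frac12,\qquad1\le m_i\le\frac m2 .$$

One of $f_1,f_2$ therefore has density at most

$$d\,\frac{1+1/J}{1-k/m}\le d\exp\Big(\frac3J+\frac{4\lambda}m\Big).$$

If the initial density is at most $e^{-4}d_0$, repeat this step until the length is below $8\lambda$. The length at least halves each time. So there are at most $J$ steps, and the terms $4\lambda/m$ sum to at most $1$. The density thus grows by a factor of at most $e^4$ and never exceeds $d_0$, which justifies every step.

By (12), the final density is at least $\sigma_r/(40\lambda)$. In all cases, the initial density is therefore at least

$$e^{-4}\min\{d_0,\ \sigma_r/(40\lambda)\}\ge c\,\tau_r/\log^2r .\qquad∎$$

*Proof of Theorem 2.* Choose

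$$b=8\lceil3\log_2(1/\tau_r)\rceil=O(r\log r),\qquad m=\min\{\lfloor n/b\rfloor-1,\ \lfloor\tau_r^{-2}\rfloor\}.$$

For large $r$ we have $n\ge2b$, so $m\ge1$ and $\lfloor n/b\rfloor-1\ge n/(3b)$. Lemma 3 applies with $\Delta\le\tau_r^3$. Let $f$ be the resulting function.

(a) We have $\sup|f-1|\le\frac12+32\tau_r\le\frac23$. Lemma 6 and (11) give

$$\|Q_n-M\|+32m\tau_r^3\ge c\,m\tau_r/\log^2r .$$

For large $r$, the second term on the left can be absorbed on the right. The value $m=\lfloor\tau_r^{-2}\rfloor$ would contradict $\|Q_n-M\|\le\frac12$. Hence $m\ge n/(3b)$, and (a) follows.

(b) Applying Lemma 4(a) successively to $z_m,\dots,z_1$ gives $|\int f|^2\le(1-\sigma_r^2)^m\|f\|_2^2$. This bounds the distance from $1$ to the span of $f$ from below, so

$$\sqrt2\,\|Q_n-M\|_F+32\sqrt m\,\tau_r^2\ge\|f-1\|_2\ge\big(1-e^{-m\sigma_r^2}\big)^{1/2}.$$

If $m=\lfloor\tau_r^{-2}\rfloor$ and $r$ is large, the right side exceeds $0.9$ by (2), while the left side is below $0.8$. Hence $m\ge n/(3b)$. Since $m\sigma_r^2\le C$, the right side is at least $c\sqrt m\,\tau_r$, and (b) follows. ∎

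### A.3 Minimal ranks

*Proof of Theorem 3.* Both $r_*$ and $r_F$ tend to infinity with $n$, uniformly in $\varepsilon\le\frac12$.

Theorem 1 gives $\|Q_n-M_{n,r_*}\|\le e^{\varepsilon/2}-1\le\varepsilon$, so $\chi\le r_*$.

For the upper bound on $\chi_F$, we use the reduction in [5]. By (1), $Q_n=(I\otimes Q_{n-j})\Phi(Q_j\otimes I)$ with a diagonal matrix $\Phi$ of values of $K$. The normalized Schmidt coefficients at bond $j$ are therefore the singular values of the matrix $2^{-n/2}K(u,v)$ on the grid $\Omega\cap(2^{-j}\mathbb Z\times2^{j-n}\mathbb Z)$.

Shifting this grid only multiplies rows and columns by phases. Restrict the best rank-$r$ approximation of $K$ to a shifted grid and average over all shifts within one grid cell. This shows that the squared truncation error at each bond is at most $\sum_{k\ge r}\sigma_k^2$. By [12, Theorem 2.2], there is a rank-$r$ tensor train whose squared error is at most the sum of the squared truncation errors over all bonds. By (2), this sum is at most $4n\tau_r^2$ for large $r$. Hence $\chi_F\le r_F$.

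For the lower bound on $\chi$, let $r=r_*-3$. The minimality of $r_*$ gives

$$\varepsilon<2n\eta_{r+2}\le C\,n\tau_r\,r^{-3/2}.$$

In particular, $\tau_r\ge\varepsilon/n$ for large $n$, so $50\log_2(1/\tau_r)\le50\log_2n+n/2\le n$. Thus Theorem 2(a) applies. An MPO of rank at most $r$ with error at most $\varepsilon$ would force $\sqrt r\le C\log^3r$, which fails for large $r$. Hence $\chi\ge r_*-2$.

Finally, let $r=r_F-2$. Then $\varepsilon<2\sqrt n\,\tau_{r+1}\le\sqrt n\,\tau_r/r$, and Theorem 2(b) applies for the same reason. An MPO of rank at most $r$ with Frobenius error at most $\varepsilon$ would force $r\le C\log r$, which again fails for large $r$. Hence $\chi_F\ge r_F-1$. ∎
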